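\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Qu}{\mathcal Q}
\newcommand{\Hol}{\mathcal H}
\newcommand{\Ar}{\mathcal A}
\newcommand{\De}{\mathcal D}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Area}{Area}

\begin{document}
\title[The sharp Poincar\'e estimate for quadratic differentials]{The sharp Poincar\'e estimate for\\ quadratic differentials on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $L^1$ Poincar\'e estimate of Rupflin and Topping for quadratic differentials holds on every closed hyperbolic surface with the constant $2\sqrt2$. This is optimal: the best constant in genus $\gamma$ lies below $2\sqrt2$ by an amount comparable to $1/\gamma$. The estimate extends to every $L^p$. It also extends to all metrics of curvature at most $-1$, where the best constant is comparable to $\sqrt\gamma$.
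\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed Riemann surface of genus $\gamma\geq2$. We write $\Qu(M)$ for the space of smooth quadratic differentials $\Psi=\psi\,dz^2$ on $M$, and $\Hol(M)$ for the subspace of holomorphic ones. The antiholomorphic derivative of $\Psi$ is $\bar\partial\Psi=\psi_{\bar z}\,d\bar z\otimes dz^2$. A conformal metric $g=\rho^2|dz|^2$ gives these tensors the norms
\begin{equation}\label{norms}
|\Psi|=2\rho^{-2}|\psi|,\qquad |\bar\partial\Psi|=2\sqrt2\,\rho^{-3}|\psi_{\bar z}|,
\end{equation}
and determines an $L^2$-orthogonal projection $P_g:\Qu(M)\to\Hol(M)$.

For the hyperbolic metric $g$, Rupflin and Topping \cite{RT} proved the Poincar\'e estimate
\begin{equation}\label{RT}
\norm{\Psi-P_g\Psi}_{L^1(M,g)}\leq C\,\norm{\bar\partial\Psi}_{L^1(M,g)}
\end{equation}
with $C$ depending only on $\gamma$. This removed the dependence on the injectivity radius from an estimate that they had used to study the Teichm\"uller harmonic map flow \cite{RTflow}. Their proof is by contradiction and compactness, so it gives no bound on $C$ in terms of $\gamma$. We show that the genus can be removed as well, and find the optimal constant. Let $C_\gamma$ be the least constant for which \eqref{RT} holds on all closed hyperbolic surfaces of genus $\gamma$.

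\begin{thm}[Main theorem]\label{thm:main}
On every closed hyperbolic surface $(M,g)$, every $\Psi\in\Qu(M)$ satisfies
\begin{equation}\label{main}
\norm{\Psi-P_g\Psi}_{L^1(M,g)}\leq 2\sqrt2\,\norm{\bar\partial\Psi}_{L^1(M,g)}.
\end{equation}
The constant $2\sqrt2$ is optimal. More precisely, there is an absolute constant $c>0$ such that for all $\gamma\geq2$,
\begin{equation}\label{rate}
2\sqrt2\,\Big(1-\frac1\gamma\Big)\leq C_\gamma\leq2\sqrt2\,\Big(1-\frac c\gamma\Big).
\end{equation}
\end{thm}

We can also identify all pairs of exponents for which an estimate of this kind is uniform.

\begin{thm}\label{thm:Lp}
On every closed hyperbolic surface, and for all $1\leq p\leq\infty$,
\begin{equation}\label{Lp}
\norm{\Psi-P_g\Psi}_{L^p}\leq(2\sqrt2)^{|1-2/p|}\,\norm{\bar\partial\Psi}_{L^p}.
\end{equation}
The constant is optimal for $p=1,2,\infty$. If the norm on the left is replaced by the $L^q$ norm, then the best constant in genus $\gamma$ is infinite for $q>p$. For $q\leq p$ it lies between two absolute positive multiples of $\gamma^{1/q-1/p}$.
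\end{thm}

\begin{rmk}\label{rmk:complete}
Compactness is not essential. On any complete hyperbolic surface, even of infinite type, we have $\norm{\Psi-P_g\Psi}_{L^p}\leq2\sqrt2\norm{\bar\partial\Psi}_{L^p}$ for all smooth $\Psi\in L^p$ and $1\leq p\leq\infty$. Here $P_g$ is the Bergman projection. The proof is at the end of Section \ref{sec:Lp}.
\end{rmk}

It is natural to ask whether constant curvature can be relaxed to an upper bound on the Gauss curvature $K$. It can, but the dependence on the genus then returns. Let $C_\gamma^*$ be the least constant for which \eqref{RT} holds for all smooth metrics with $K\leq-1$ on closed oriented surfaces of genus $\gamma$.

\begin{thm}\label{thm:var}
There are absolute constants $c,C>0$ such that for all $\gamma\geq2$,
$$c\sqrt\gamma\leq C_\gamma^*\leq C\sqrt\gamma.$$
In contrast, every such metric satisfies
\begin{equation}\label{dist}
\inf_{\Phi\in\Hol(M)}\norm{\Psi-\Phi}_{L^1(M,g)}\leq2\sqrt2\,\norm{\bar\partial\Psi}_{L^1(M,g)},
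\end{equation}
and this constant is optimal.
\end{thm}

We do not determine the exact value of $C_\gamma$ in a given genus, nor the best constant in \eqref{Lp} for $p\neq1,2,\infty$.

All three theorems come from studying the Green's function of $\bar\partial$, which is a meromorphic quadratic differential with one simple pole. For hyperbolic metrics it is a Poincar\'e series. That formula is known, see McIntyre and Takhtajan \cite[\S2.2]{MT}, and \eqref{main} follows from it quickly, although we have not found this consequence in the literature. The case $p=2$ of \eqref{Lp} is the standard Bochner--Kodaira estimate.

The upper bound in \eqref{rate} requires a quantitative form of cancellation in the series. Such cancellation is the subject of Kra's theta conjecture, proved by McMullen \cite{McM} and made effective by Barrett and Diller \cite{BD}. We do not use their results. To obtain the exact order $1/\gamma$, we instead derive a differential inequality for the sum of the absolute values of the terms.

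In variable curvature there is no formula. There we apply Kato's inequality, as Berndtsson \cite{Be} did for $\bar\partial$ in the plane, and then work in the flat metric defined by the Green's function itself. The lower bound $c\sqrt\gamma$ comes from a chain of tori whose widths decrease geometrically.

Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

\section{Proof of the main result}\label{sec:main}

We first express the best constant in terms of a Green's function. For now, let $g$ be any conformal metric on $M$ with $K\leq-1$. For a $(1,0)$-form $\eta=e\,dz$, the covariant derivative splits orthogonally as $\na\eta=\na'\eta+\na''\eta$, where
$$\na'\eta=\rho^2(\rho^{-2}e)_z\,dz^2,\qquad\na''\eta=e_{\bar z}\,d\bar z\otimes dz.$$
The adjoint of $\na'$ is
$$L\Psi=-2\rho^{-2}\psi_{\bar z}\,dz,\qquad\text{and}\qquad|L\Psi|=|\bar\partial\Psi|.$$
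In particular, $P_g\na'\eta=0$ for all $\eta$. Since $K=-4\rho^{-2}(\log\rho)_{z\bar z}$, direct differentiation gives
\begin{equation}\label{bochner}
\Box:=L\na'=(\na'')^*\na''-K=\tfrac12(\na^*\na-K).
\end{equation}
Thus $\Box$ is positive and invertible. The operator $T=\na'\Box^{-1}$ satisfies $LTf=f$ and $P_gTf=0$ for every $(1,0)$-form $f$, so
\begin{equation}\label{T}
\Psi-P_g\Psi=TL\Psi.
\end{equation}
The best constant in any of our projection estimates on $(M,g)$ is therefore an operator norm of $T$.

For a $(1,0)$-covector $\xi$ at $w\in M$, put $\eta_\xi=\Box^{-1}(\xi\delta_w)$ and $Q_\xi=\na'\eta_\xi$. Then
\begin{equation}\label{Q}
LQ_\xi=\xi\delta_w\qquad\text{and}\qquad Q_\xi\perp\Hol(M).
\end{equation}
These two properties determine $Q_\xi$. If $|\xi|=1$, we write $Q_w$ for $Q_\xi$, which is well defined up to a phase. It is meromorphic, with a simple pole at $w$ and no other pole. We have $Tf=\int_MQ_{f(w)}\,dv_g(w)$, and hence
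\begin{equation}\label{best}
\norm{T}_{L^1\to L^1}=\sup_{w\in M}\norm{Q_w}_{L^1}.
\end{equation}
Indeed, `$\leq$' is Fubini's theorem. For `$\geq$', let $f$ tend weakly to $\xi\delta_w$ with $\norm f_{L^1}=1$, and use lower semicontinuity.

For the rest of this section, $g$ is hyperbolic. Write $M=\D/\Gamma$, where the unit disc $\D$ has conformal factor $\rho=2/(1-|z|^2)$ and $0$ projects to $w$. Define
$$a=\frac{dz^2}{4\pi z},\qquad k=|a|=\frac{(1-|z|^2)^2}{8\pi|z|}.$$
On the hyperbolic ball of radius $R$ we have
\begin{equation}\label{mass}
\int_{B(0,R)}k\,dv_g=\tanh(R/2),\qquad\text{so}\qquad\int_\D k\,dv_g=1.
\end{equation}
For an automorphism $A$ of $\D$ let $a_A=A^*a$ and $k_A=|a_A|=k\circ A$, and set
$$\Theta=\sum_{A\in\Gamma}a_A,\qquad\sigma=\sum_{A\in\Gamma}k_A.$$
By \eqref{mass} and the mean value inequality, both series converge locally uniformly away from the orbit $\Gamma0$. They descend to $M$, and
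\begin{equation}\label{sigma}
|\Theta|\leq\sigma,\qquad\int_M\sigma\,dv_g=1.
\end{equation}
The main theorem follows from the next two lemmas.

\begin{lemma}\label{lem:series}
Up to a phase, $Q_w=2\sqrt2\,\Theta$. Moreover, for every $\Phi\in\Hol(M)$,
$$\norm{\Theta-\Phi}_{L^1(M,g)}\geq\tanh\big(\tfrac12\inj(w)\big).$$
\end{lemma}

\begin{lemma}\label{lem:cancel}
For every closed hyperbolic surface of genus $\gamma$ and every point $w$,
$$\De:=\int_M(\sigma-|\Theta|)\,dv_g\geq\frac c\gamma.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:series} and \eqref{sigma}, $\norm{Q_w}_{L^1}=2\sqrt2\,(1-\De)$. Thus \eqref{T} and \eqref{best} give \eqref{main}, and Lemma \ref{lem:cancel} gives the upper bound in \eqref{rate}.

For the lower bound, glue $M$ from the regular hyperbolic $4\gamma$-gon with angles $\pi/(2\gamma)$, and let $w$ be its centre. The inscribed disc embeds in $M$, and its radius $R$ satisfies $\cosh R=\cot(\pi/(4\gamma))$. Therefore
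$$1-\tanh(R/2)=\frac2{e^R+1}\leq\frac1{\cosh R}=\tan\frac\pi{4\gamma}\leq\frac1\gamma,$$
and Lemma \ref{lem:series} gives $\norm{Q_w}_{L^1}\geq2\sqrt2\,(1-1/\gamma)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:series}]
We check \eqref{Q}. As $\partial_{\bar z}(1/z)$ is $\pi$ times the Euclidean Dirac mass, we have $L(2\sqrt2\,\Theta)=-\sqrt2\,dz\,\delta_w$. The covector $\sqrt2\,dz$ has unit length at $0$. If $\Phi\in\Hol(M)$ lifts to $\phi\,dz^2$, then unfolding the sum gives
$$\langle\Theta,\Phi\rangle_{L^2(M,g)}=\frac1{4\pi}\int_\D\frac{\overline{\phi(z)}}z\,(1-|z|^2)^2\,dx\,dy=0,$$
because the integrand has mean zero on each circle $|z|=r$.

Next, write $\Theta-\Phi=\psi\,dz^2$ on the embedded ball $B(w,\inj(w))$. There $z\psi$ is holomorphic and takes the value $1/(4\pi)$ at $0$. So the mean of $|\psi|$ over $|z|=r$ is at least $1/(4\pi r)$, and the claim follows from \eqref{mass}.
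\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cancel}]
We distinguish two cases according to the size of $\inj(w)$. The absolute constant $R_0>2$ separating them is fixed in Case 2.

\smallskip
\noindent\emph{Case 1: $\inj(w)\leq R_0$.}
Let $\nu=\Theta/|\Theta|$ and $e_A=a_A/k_A$. Then
$$\sigma-|\Theta|=\tfrac12\sum_{A\in\Gamma}k_A|e_A-\nu|^2.$$
Since $\nu$ is $\Gamma$-invariant, unfolding shows that $\int_\D k_A|e_A-\nu|^2\,dv_g=2\De$ for each $A\in\Gamma$. Hence, for $A\in\Gamma$,
$$J(A):=\int_\D\min(k,k_A)\,|e_{\mathrm{id}}-e_A|^2\,dv_g\leq8\De.$$
The function $J$ is defined on all automorphisms of $\D$, and is lower semicontinuous by Fatou's lemma. It is positive when $A0\neq0$, because $a_A/a$ is then a nonconstant meromorphic function. So $J\geq c$ on the compact set of automorphisms with $1\leq d(0,A0)\leq2R_0$.

This set meets $\Gamma$. Indeed, some nontrivial $A\in\Gamma$ has $d(0,A0)\leq2R_0$. If this distance is less than $1$, take the first power of $A$ that moves $0$ by at least $1$. Thus $\De\geq c$ in this case.

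\smallskip
\noindent\emph{Case 2: $\inj(w)>R_0$.}
With $r=|z|$, we compute
$$\Delta\log k=-2,\qquad|\na\log k|=\frac{1+3r^2}{2r}.$$
The second expression is at most $2$ for $r\geq1/3$, that is, at distance at least $\log2$ from $0$. So on $\Omega=\{d(\cdot,\Gamma0)>\log2\}$ we have
\begin{equation}\label{harnack}
|\na\log k_A|\leq2\quad\text{for all }A\in\Gamma.
\end{equation}
All higher derivatives of $\log k_A$ are then locally bounded in $\Omega$, uniformly in $A$, so we may differentiate $\sigma$ term by term. On $\Omega$ define
$$E=\frac1\sigma\sum_Ak_A|\na\log k_A|^2,\qquad V=E-|\na\log\sigma|^2=\frac1{2\sigma^2}\sum_{A,A'}k_Ak_{A'}\Big|\na\log\frac{k_A}{k_{A'}}\Big|^2.$$
Then $0\leq V\leq E\leq4$ and $\Delta\sigma=(E-2)\sigma$. It follows that
\begin{equation}\label{sqrt}
\Delta\sqrt\sigma=\tfrac14\sqrt\sigma\,(E-4+V)\leq\tfrac14\sqrt\sigma\,V.
\end{equation}

We use \eqref{sqrt} to bound $\int\sigma V$ from below. Fix a smooth nondecreasing function $\chi$ of the distance to $w$, equal to $0$ on $B(w,1)$ and to $1$ outside $B(w,2)$. Since $k$ is strictly decreasing in $r$, the absolute constant
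$$c_0=\int_{B(w,2)}\sqrt k\,\Delta\chi\,dv_g=-\int_{B(w,2)}\langle\na\sqrt k,\na\chi\rangle\,dv_g$$
is positive. On $B(w,2)$ we have $0\leq\sqrt\sigma-\sqrt k\leq\sqrt{\sigma-k}$. Also, \eqref{mass} and \eqref{sigma} give
$$\int_{B(w,2)}(\sigma-k)\,dv_g\leq1-\tanh(R_0/2).$$
We can therefore fix $R_0$ so large that $\int_M\sqrt\sigma\,\Delta\chi\,dv_g\geq c_0/2$. Let $M'=M\setminus B(w,1)$. Testing \eqref{sqrt} with $\chi$ gives $\int_{M'}\sqrt\sigma\,V\,dv_g\geq2c_0$. By Cauchy--Schwarz and Gauss--Bonnet,
\begin{equation}\label{sigmaV}
4c_0^2\leq\int_{M'}\sigma V\,dv_g\int_{M'}V\,dv_g\leq16\pi(\gamma-1)\int_{M'}\sigma V\,dv_g.
\end{equation}

It remains to bound the last integral by $C\De$. Let $x\in\D$ lie over a point of $M'$. The ball $B=B(x,1/4)$ lies in $\Omega$, since $3/4>\log2$. On $B$, choose a branch $\phi_{AA'}$ of $\arg(a_A/a_{A'})$ with $|\phi_{AA'}(x)|\leq\pi$. It is a harmonic conjugate of $\log(k_A/k_{A'})$, so \eqref{harnack} gives $|\phi_{AA'}|\leq\pi+1$ on $B$. Hence $1-\cos\phi_{AA'}\geq c\,\phi_{AA'}^2$ on $B$. The interior gradient estimate for harmonic functions now yields
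$$\Big|\na\log\frac{k_A}{k_{A'}}(x)\Big|^2\leq C\int_B(1-\cos\phi_{AA'})\,dv_g.$$
On the other hand,
$$\sigma-|\Theta|\geq\frac{\sigma^2-|\Theta|^2}{2\sigma}=\frac1{2\sigma}\sum_{A,A'}k_Ak_{A'}(1-\cos\phi_{AA'}).$$
By \eqref{harnack}, the functions $k_A$ and $\sigma$ vary by at most a factor $e$ on $B$. Summing over $A$ and $A'$, we obtain
$$\sigma(x)V(x)\leq C\int_{B(x,1/4)}(\sigma-|\Theta|)\,dv_g.$$
The integral of the right-hand side over a fundamental domain is $C\Area(B)\,\De$, by unfolding and Fubini's theorem. Together with \eqref{sigmaV}, this gives $\De\geq c/\gamma$.
\end{proof}

\section{Proof of the $L^p$ estimates}\label{sec:Lp}

We now record the dependence of $\sigma$ on the pole by writing $\sigma(x,w)$. This is the sum over $A\in\Gamma$ of a fixed function of $d(A\tilde x,\tilde w)$, where $\tilde x$ and $\tilde w$ are lifts. It is therefore symmetric, and has integral $1$ in each variable.

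\begin{proof}[Proof of Theorem \ref{thm:Lp}]
Since $|Q_w(x)|\leq2\sqrt2\,\sigma(x,w)$, the norm of $T$ on $L^1$ and on $L^\infty$ is at most $2\sqrt2$. By \eqref{bochner} we have $\Box\geq1$, so
$$\norm{Tf}_{L^2}^2=\langle f,\Box^{-1}f\rangle\leq\norm f_{L^2}^2,$$
with equality when $f$ is a holomorphic $1$-form. The Riesz--Thorin theorem gives \eqref{Lp}, and we have also shown optimality for $p=2$.

For $p=\infty$, the norm of $T$ is $\sup_x\int_M|Q_w(x)|\,dv_g(w)$. Let $R=\inj(x)$. For $w\in B(x,R)$, bound $|Q_w(x)|$ below by the nearest term of the series minus all the others. Integrating with \eqref{mass}, we see that the norm is at least $2\sqrt2\,(2\tanh(R/2)-1)$. On the surfaces used in the proof of Theorem \ref{thm:main}, this tends to $2\sqrt2$.

For $q\leq p$, the upper bound $C\gamma^{1/q-1/p}$ follows from H\"older's inequality. For the lower bound, fix a nonzero $\Psi=\na'\eta$ on a surface of genus two and pull it back to a cover of degree $\gamma-1$. It remains orthogonal to the holomorphic differentials, and all $L^p$ norms are multiplied by $(\gamma-1)^{1/p}$.

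For $q>p$, take surfaces of genus $\gamma$ with a simple closed geodesic of length $\ell\to0$. By the collar lemma, they contain the cylinder $(-1,1)\times\R/\Z$ with metric $dt^2+\ell^2\cosh^2t\,d\theta^2$. Fix a nonzero $b\in C_c^\infty(-1,1)$ and let
$$\Psi=\na'\big(b(t)(dt+i\ell\cosh t\,d\theta)\big).$$
Then $P_g\Psi=0$, and $|\Psi|$ and $|\bar\partial\Psi|$ are nonzero functions of $t$ that do not depend on $\ell$. So $\norm\Psi_{L^q}/\norm{\bar\partial\Psi}_{L^p}$ is a fixed multiple of $\ell^{1/q-1/p}$, which tends to infinity.
\end{proof}

\begin{proof}[Proof of Remark \ref{rmk:complete}]
Lift $\Psi$ to $\psi\,dz^2$ on $\D$, with $0$ over $w$. The coefficient of the Bergman projection at $0$ is $\frac3\pi\int_\D(1-|z|^2)^2\psi\,dx\,dy$; see \cite[Chapter III]{Kra}. We may assume that $\bar\partial\Psi\in L^p$. For almost every $w$, both integrals below then converge absolutely, by Fubini's theorem.

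Apply the Cauchy--Pompeiu formula to $(1-|z|^2)^3\psi$ on $\{|z|<r\}$. As $(1-|z|^2)^2\psi$ is integrable, the boundary term tends to zero along a sequence $r\to1$. We obtain
$$\psi(0)-\frac3\pi\int_\D(1-|z|^2)^2\psi\,dx\,dy=-\frac1\pi\int_\D\frac{(1-|z|^2)^3}z\,\psi_{\bar z}\,dx\,dy.$$
By \eqref{norms}, this implies
$$|\Psi-P_g\Psi|(w)\leq2\sqrt2\int_M\sigma(x,w)|\bar\partial\Psi|(x)\,dv_g(x).$$
The claim follows from Jensen's inequality, because $\sigma$ still has integral $1$ in each variable.
\end{proof}

\section{Proof of the results for variable curvature}

We begin with \eqref{dist}. If $K\leq-1$, then $g$ is at most the conformal hyperbolic metric $g_{\mathrm{hyp}}$, by the Ahlfors--Schwarz lemma \cite{Ah}. By \eqref{norms}, the $L^1$ norm of a quadratic differential is conformally invariant, while
$$\norm{\bar\partial\Psi}_{L^1(M,g_{\mathrm{hyp}})}\leq\norm{\bar\partial\Psi}_{L^1(M,g)}.$$
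So \eqref{dist} follows from \eqref{main} by taking $\Phi=P_{g_{\mathrm{hyp}}}\Psi$. To see optimality, take $\Psi=Tf$ with $f\to\xi\delta_w$ as in \eqref{best}, on the surfaces used to prove \eqref{rate}. Since $\Hol(M)$ is finite dimensional, the second claim of Lemma \ref{lem:series} bounds the best constant below by $2\sqrt2\,(1-1/\gamma)$.

Both bounds on $C_\gamma^*$ use the following standard level set estimate, cf.\ \cite{Ta}. We say that a real function $F$ has \emph{flux at most $2$} if $\int_{\{F=t\}}|\na F|\leq2$ for almost every $t$. This condition is conformally invariant and passes to subdomains.

\begin{lemma}\label{lem:flux}
Let $U$ be the Euclidean unit disc or the flat cylinder $(0,1)\times S^1$, where $S^1=\R/2\pi\Z$. If $F\in C^\infty(U)$ has flux at most $2$, then $\int_U|\na F|\leq C$.
\end{lemma}

\begin{proof}
Let $\mu(t)$ be the area of $\{F>t\}$ and $\lambda(t)$ the length of $\{F=t\}$. For almost every $t$, Cauchy--Schwarz and the coarea formula give $\lambda^2\leq-2\mu'$. The relative isoperimetric inequality gives $\lambda\geq c\min(\mu,|U|-\mu)^{1/2}$. Hence
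$$\int_U|\na F|=\int\lambda\,dt\leq C\int_{\inf F}^{\sup F}\frac{-\mu'\,dt}{\min(\mu,|U|-\mu)^{1/2}}\leq C.\qedhere$$
\end{proof}

\subsection{The upper bound}

Let $K\leq-1$, fix a unit covector $\xi$ at $w$, and write $\eta=\eta_\xi$ and $Q=Q_\xi$. By \eqref{best}, we have to show that $\Ar:=\norm Q_{L^1}\leq C\sqrt\gamma$.

The metric $g_0=|Q|\,g$ is flat away from the set $\Sigma$ consisting of $w$ and the zeros of $Q$, and its area is $\Ar$. It has cone angle $\pi$ at $w$, and $(m+2)\pi$ at a zero of order $m$. As $Q$ has $4\gamma-3$ zeros counted with multiplicity, the cone angles sum to at most $12\pi\gamma$. A subscript $0$ will refer to $g_0$. The key step is the following gradient bound.

\begin{lemma}\label{lem:flat}
Let $u\geq1$ be smooth and subharmonic on $M\setminus\{w\}$, with flux at most $2$ and with $\int_{M\setminus\{w\}}\Delta u\,dv\leq2$. Then
$$\frac{|\na u|_0^2}u\leq\frac{C\gamma}\Ar$$
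outside a set of $g_0$-area at most $\Ar/5$.
\end{lemma}

\begin{proof}[Proof that $C_\gamma^*\leq C\sqrt\gamma$]
Let $u=(1+|\eta|^2)^{1/2}$. Away from $w$ we have $\na^*\na\eta=K\eta$ by \eqref{bochner}, so
\begin{equation}\label{kato}
u\Delta u=|\na\eta|^2-|\na u|^2-K|\eta|^2\geq\frac{|\na\eta|^2}{u^2}+|\eta|^2.
\end{equation}
Here we used $|\na u|\leq|\eta||\na\eta|/u$. The usual asymptotics for the Green's function of $\frac12(\na^*\na-K)$ show that $u\to\infty$ and $|\na\eta|=(1+o(1))/(\pi d)$ as $d=d(\cdot,w)\to0$. The divergence theorem therefore gives
$$\int_{M\setminus\{w\}}\Delta u\,dv_g\leq2.$$
Applied to the compact sets $\{u\leq t\}$, it also shows that $u$ has flux at most $2$. So Lemma \ref{lem:flat} applies to $u$.

Since $|Q|\leq|\na\eta|$, it follows from \eqref{kato} that
\begin{equation}\label{two}
\int_{\{|\eta|\leq1\}}|Q|^2\,dv_g\leq C,\qquad\int_{\{|\eta|>1\}}\frac u{|Q|}\,dv_0=\int_{\{|\eta|>1\}}u\,dv_g\leq4.
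\end{equation}
By Gauss--Bonnet, $\Area(M,g)\leq4\pi\gamma$. The first bound in \eqref{two} then shows that $\{|\eta|\leq1\}$ has $g_0$-area at most $C\sqrt\gamma$. If this area is at least $\Ar/2$, we are done.

Otherwise, we apply Markov's inequality to the second bound in \eqref{two} and to $\int\Delta_0u\,dv_0\leq2$, discarding $g_0$-area at most $\Ar/10$ each time. Together with Lemma \ref{lem:flat}, this produces a point outside $\Sigma$ at which
$$\frac u{|Q|}\leq\frac{40}\Ar,\qquad\Delta_0u\leq\frac{20}\Ar,\qquad\frac{|\na u|_0^2}u\leq\frac{C\gamma}\Ar.$$
The identity in \eqref{kato} gives $|Q|^2\leq|\na u|^2+u\Delta u$. In terms of $g_0$, this reads
$$\frac{|Q|}u\leq\frac{|\na u|_0^2}u+\Delta_0u.$$
At our point it yields $\Ar/40\leq C\gamma/\Ar$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
All metric notions in this proof refer to $g_0$. We cover most of $M$ by $O(\gamma)$ discs and cylinders, in the spirit of Masur and Smillie \cite{MS}. Let $\eps^2=\Ar/(60\pi\gamma)$ and $M_\eps=\{d(\cdot,\Sigma)>\eps\}$. The bound on the cone angles shows that $M\setminus M_\eps$ has area at most $\Ar/10$. By Markov's inequality, it is enough to prove that
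\begin{equation}\label{goal}
\int_{M_\eps}\frac{|\na u|}{\sqrt u}\leq C\sqrt{\gamma\Ar}.
\end{equation}

For $x\in M_\eps$, the exponential map is a local isometry on the Euclidean disc of radius $\eps$. Call $x$ \emph{thick} if this map is injective on the disc of radius $\eps/10$. A maximal $\eps/10$-separated set of thick points has at most $C\Ar/\eps^2\leq C\gamma$ elements, and the discs of radius $\eps/10$ around them cover all thick points. By Lemma \ref{lem:flux} and scaling, each disc contributes at most $C\eps$ to \eqref{goal}. In total they contribute at most $C\gamma\eps\leq C\sqrt{\gamma\Ar}$.

Suppose that $x\in M_\eps$ is not thick, so that $\exp_x\zeta_1=\exp_x\zeta_2$ for distinct $\zeta_1,\zeta_2$ of norm less than $\eps/10$. The holonomy of $g_0$ is $\pm1$. Hence $\exp_x$ is invariant, where this makes sense, under one of the maps $\zeta\mapsto\zeta_2\pm(\zeta-\zeta_1)$. The minus sign is impossible, as $\exp_x$ would not be locally injective at $(\zeta_1+\zeta_2)/2$. So $x$ lies on a regular closed geodesic of length at most $\eps/5$.

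Such a geodesic lies in a maximal embedded open flat cylinder, each boundary component of which meets $\Sigma$; see \cite[\S9]{St}. Since $d(x,\Sigma)>\eps$, this cylinder has height at least $\eps$. Distinct cylinders $Z_i$ obtained in this way are disjoint, since otherwise a closed geodesic of length at most $\eps/5$ would cross a cylinder of height at least $\eps$. Each occupies an angle $\pi$ at some cone point, so there are at most $12\gamma$ of them. By Cauchy--Schwarz, \eqref{goal} will follow once we show that
\begin{equation}\label{cyl}
\int_Z\frac{|\na u|}{\sqrt u}\leq C\Area(Z)^{1/2}\qquad\text{for each }Z=Z_i.
\end{equation}

Both sides of \eqref{cyl} scale in the same way, so we may take $Z=(0,X)\times S^1$ with $X\geq10\pi$ and coordinates $(s,\theta)$. Let $\bar u(s)\geq1$ be the mean of $u$ over $\{s\}\times S^1$, and let $u^\circ=u-\bar u$. The function $\bar u$ is convex with $\int\bar u''\leq C$. Lemma \ref{lem:flux} gives $\int_0^1|\bar u'|\leq C$, so $|\bar u'|\leq C$ everywhere. On each of the at most two intervals where $\bar u$ is monotone, it varies by at most $CX$. Thus
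\begin{equation}\label{mean}
\int_0^X|(\sqrt{\bar u})'|\,ds\leq C\sqrt X.
\end{equation}

We also claim that
\begin{equation}\label{osc}
\int_Z\big(|u^\circ|+|\na u^\circ|\big)\leq C.
\end{equation}
On the two bands of width $1$ at the ends of $Z$, this follows from Lemma \ref{lem:flux} and the Poincar\'e inequality on circles. Let $\beta\in C_c^\infty(0,X)$ equal $1$ on $[1,X-1]$ and have $|\beta|+|\beta'|+|\beta''|\leq C$. Since $\norm{\Delta u^\circ}_{L^1(Z)}\leq4$, we get $\norm{\Delta(\beta u^\circ)}_{L^1}\leq C$. As $\beta u^\circ$ has mean zero on every circle, we can write, on $\R\times S^1$,
$$\beta u^\circ=G*\Delta(\beta u^\circ),\qquad G(s,\theta)=\frac1{2\pi}\log\big|1-e^{-|s|+i\theta}\big|.$$
Both $G$ and $\na G$ are integrable, which proves \eqref{osc}.

Finally, $|u^{-1/2}-\bar u^{-1/2}|\leq|u^\circ|$ because $u,\bar u\geq1$. Hence
$$\frac{|\na u|}{\sqrt u}\leq|\na u^\circ|+|\bar u'||u^\circ|+2|(\sqrt{\bar u})'|,$$
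and \eqref{cyl} follows from \eqref{mean} and \eqref{osc}.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof that $C_\gamma^*\geq c\sqrt\gamma$]
Since $C_\gamma^*\geq C_\gamma\geq\sqrt2$, we may assume that $N=\lfloor\gamma/2\rfloor$ is large. We construct a smooth metric $g$ in genus $\gamma$ and a differential $\Psi$ such that
\begin{equation}\label{example}
K\leq-\frac cN,\qquad P_g\Psi=0,\qquad\norm\Psi_{L^1}\geq cN,\qquad\norm{\bar\partial\Psi}_{L^1}\leq C.
\end{equation}
Multiplying $g$ by $c/N$ then makes $K\leq-1$. It leaves $P_g$ and $\norm\Psi_{L^1}$ unchanged, and multiplies $\norm{\bar\partial\Psi}_{L^1}$ by $(N/c)^{1/2}$. So \eqref{example} proves the claim.

\smallskip
\noindent\emph{Step 1: The surface.}
Let $\ell_j=2^{-j}\ell_0$ for $1\leq j\leq N$, with $\ell_0$ a small absolute constant. Let $E_j=\C/(\Z+i\ell_j\Z)$, with coordinate $z=x+iy$. Form $S_j$ by gluing two copies $E_j^-$ and $E_j^+$ of $E_j$ crosswise along the slit $[0,i\ell_j/4]$. If $\gamma$ is odd, use a third copy of $E_1$ in $S_1$, and glue the three cyclically. Then, for $j<N$, glue $E_j^+$ to $E_{j+1}^-$ crosswise along the slit $\frac12+[0,i\ell_j/8]$.

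The result $M$ has genus $\gamma$ and carries the holomorphic $1$-form $dz$. The flat metric $|dz|^2$ has $O(N)$ cone points, with angles $2\pi m$ where $m\in\{2,3\}$. Assign each cone point $p$ to the first $S_j$ containing it. Near $p$ we use the coordinate $\zeta$, $|\zeta|<1$, defined by $z-z(p)=\ell_j\zeta^m/100$. These coordinate discs are disjoint. We write $U_p=\{|\zeta|<1/2\}$ and $\alpha_j=\ell_j/N$.

\smallskip
\noindent\emph{Step 2: The metric.}
Fix an even cut-off function $\beta$, equal to $1$ for $|x|\leq1/8$ and to $0$ for $|x|\geq1/4$. On each copy of $E_j$, and for $|x|\leq1/2$, put
$$h=\frac12\Big(|x|-\frac12\Big)^2-\beta(x)\frac{\ell_j}{2\pi}\log\Big|1-e^{2\pi(-|x|+iy)/\ell_j}\Big|.$$
Near $x=1/2$ this equals $\frac12(x-\frac12)^2$, independently of $j$. Near $x=0$ it equals
$$\frac18+\frac{x^2}2-\frac{\ell_j}{2\pi}\log|2\sinh(\pi z/\ell_j)|.$$
So $h$ is well defined and smooth on $M$ away from the cone points at $z=0$. The errors caused by $\beta$ are exponentially small in $1/\ell_j$, so $\Delta h\geq1/2$ in the flat metric if $\ell_0$ is small.

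Let $\varphi=h/N$. Directly from the formula,
\begin{equation}\label{phi}
|\na_z\varphi|\leq\frac CN\ \text{ outside }\bigcup U_p,\qquad|\na_\zeta\varphi|\leq\frac{C\alpha_j}{|\zeta|}\ \text{ on }U_p.
\end{equation}
Moreover, $|\varphi|\leq C$ outside the discs $\{|\zeta|<e^{-4/\alpha_j}\}$. Outside these discs, the metric $e^{2\varphi}|dz|^2$ therefore has curvature at most $-c/N$.

We now smooth this metric at each cone point. Write it as $e^{2b_1}|d\zeta|^2$, and put
$$b_2=\log\frac{\ell_j}{1-|\zeta|^2}-\frac{3(m-1)}{\alpha_j}.$$
The metric $e^{2b_2}|d\zeta|^2$ has curvature at most $-1$. On the annulus $e^{-4/\alpha_j}\leq|\zeta|\leq e^{-2/\alpha_j}$ we have
$$b_1-b_2=(m-1)\big(\log|\zeta|+3/\alpha_j\big)+O(1).$$
For large $N$, this is greater than $1$ near the outer circle and less than $-1$ near the inner circle. Let $\vartheta$ be a smooth convex function with $\vartheta(t)=|t|$ for $|t|\geq1$. Replace $b_1$ by
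$$b=\tfrac12\big(b_1+b_2+\vartheta(b_1-b_2)\big)$$
on the annulus, and by $b_2$ inside it. At each point of the annulus, $\Delta b$ is at least a convex combination of $\Delta b_1$ and $\Delta b_2$. Where both weights are nonzero, $b$, $b_1$ and $b_2$ differ by at most $C$. Thus $\Delta b\geq(c/N)e^{2b}$. We obtain a smooth conformal metric $g$ with $K\leq-c/N$, equal to $e^{2\varphi}|dz|^2$ outside the discs $\{|\zeta|<e^{-2/\alpha_j}\}$.

\smallskip
\noindent\emph{Step 3: A potential.}
Let $f^-$ and $f^+$ be smooth nonnegative functions of $x$ on $E_1^-$ and $E_N^+$ respectively. We choose them supported in $\{|x-\frac12|<\frac18\}$, with flat integral $1$, and bounded by $C/\ell_1$ and $C/\ell_N$ respectively. Let $H$ be a smooth real solution on $M$ of the conformally invariant equation
$$\Delta H\,dx\,dy=(f^+-f^-)\,dx\,dy.$$
By the divergence theorem, $H$ has flux at most $1$.

For $1/8<t<3/8$, the two circles $x=\pm t$ in $E_j^-$ together separate the support of $f^-$ from that of $f^+$. So $\int|\na H|\geq1$ over this pair of circles, and
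\begin{equation}\label{Hlow}
\int_{E_j^-\cap\{1/8<|x|<3/8\}}|\na H|\,dx\,dy\geq\frac14.
\end{equation}
Each point of $S_j$ outside $\bigcup U_p$ is the centre of an embedded Euclidean disc of radius $c\ell_j$. Apply Lemma \ref{lem:flux} and the interior gradient estimate for Poisson's equation on these discs, and on the discs $\{|\zeta|<1\}$. This gives
\begin{equation}\label{Hup}
|\na_zH|\leq C/\ell_j\ \text{ on }S_j\setminus\bigcup U_p,\qquad|\na_\zeta H|\leq C\ \text{ on }U_p.
\end{equation}
The oscillation of $H$ on $S_j$ is thus at most $C/\ell_j$. Since $\sum_{i\leq j}1/\ell_i\leq2/\ell_j$, we can add a constant to $H$ so that $|H|\leq C/\ell_j$ on $S_j$ and on the discs $U_p$ assigned to it.

\smallskip
\noindent\emph{Step 4: The differential.}
Fix a smooth $\chi_0:\R\to[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $\chi=\chi_0(-\alpha_j\log(2|\zeta|))$ on each $U_p$, and $\chi=1$ elsewhere. On the support of $\chi$ we have $g=e^{2\varphi}|dz|^2$ and $|\varphi|\leq C$. With $F=\chi H$, define
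$$\Psi=\na'(e^{2\varphi}F\,dz)=e^{2\varphi}F_z\,dz^2.$$
Then $P_g\Psi=0$, and summing \eqref{Hlow} over $j$ gives $\norm\Psi_{L^1}\geq cN$. By \eqref{norms},
$$\norm{\bar\partial\Psi}_{L^1}\leq C\int_M\big(|\Delta F|+|\na\varphi||\na F|\big),$$
and the integral on the right is conformally invariant.

The term $\chi|\Delta H|$ contributes at most $2$. The region $S_j\setminus\bigcup U_p$ has flat area at most $3\ell_j$. By \eqref{phi} and \eqref{Hup}, the term $|\na\varphi||\na H|$ contributes at most $C/N$ there.

On $U_p$ we work in the coordinate $\zeta$. Here $|\na\chi|\leq C\alpha_j/|\zeta|$ and $|\Delta\chi|\leq C\alpha_j^2/|\zeta|^2$, and both are supported in an annulus of logarithmic width $1/\alpha_j$. Hence
$$\int_{U_p}\big(|\na\chi|+|\na\varphi|\big)|\na H|\leq C\alpha_j,\qquad\int_{U_p}\big(|\Delta\chi|+|\na\varphi||\na\chi|\big)|H|\leq\frac{C\alpha_j}{\ell_j}=\frac CN.$$
There are $O(N)$ regions in all, so $\norm{\bar\partial\Psi}_{L^1}\leq C$. This establishes \eqref{example} and completes the proof of Theorem \ref{thm:var}.
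\end{proof}

\end{document}
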